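\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{A Short Proof of the Utility--Backlog Tradeoff for Coded Caching over Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a fading channel, coded caching must adapt its codewords and its transmissions to the channel state. Destounis, Ghorbel, Paschos and Kobayashi gave an online scheme that does so, with an alpha-fair utility within $B/V$ of the optimum and a mean backlog of order $V$. We give a short, self-contained proof of this result. It consists of (i) an induction that bounds every queue, (ii) a direct comparison with an arbitrary policy, and (iii) one telescoping sum. It needs no characterization of the stability region, no existence theorem for static policies and no Markov chain theory.

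The utility bound is obtained with the original constant $B$. A one-user example shows that the constant printed in the original backlog bound is incorrect. We prove that bound with a corrected constant, which the same example shows to be tight.
\end{abstract}

\section{Introduction}

Video delivery to many users strains a wireless downlink, because unicast streams must share its capacity. \emph{Coded caching} \cite{MN14,MN15} relieves the strain by using the receivers' memories to make one transmission useful to several of them. Under fading, however, a multicast is only as fast as its weakest receiver, so the server has to choose whom to group and when to serve each group.

Destounis, Ghorbel, Paschos and Kobayashi \cite{DGPK}, extending \cite{DKPG}, make these choices with a backpressure scheme. Their main result \cite[Theorem~6]{DGPK} is an $[O(1/V),O(V)]$ tradeoff between utility and backlog. Its proof has several layers. The stability region is characterized, and then identified with the region of delivery rates by an ergodic and renewal argument. Two static randomized policies are taken from the general theory. The scheme is compared with each of them, and the Foster--Lyapunov criterion gives stability. This raises a question: \emph{how much of this apparatus does the theorem need?}

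We show that all of these layers can be removed. Our contributions are as follows:
\begin{itemize}
\item[1)] We derive both halves of the tradeoff from one chain of inequalities, \eqref{eq:chain} below. The proof uses nothing beyond Jensen's inequality and the i.i.d.\ assumption on the channel. It applies to delivered files and covers continuous fading laws.
\item[2)] We obtain the utility gap $B/V$ with exactly the constant $B$ of \cite{DGPK}. The proof also shows that the backlog is $O(V)$ in every slot and for every channel sequence.
\item[3)] We show that the explicit backlog inequality of \cite{DGPK} is false as printed, so that it cannot be reproved verbatim. We prove it with the right constant, and show which queues obey the printed one.
\end{itemize}

\subsection{Related work}

Backpressure and its analysis through squared queue lengths are due to Tassiulas and Ephremides \cite{TE92}. The drift-plus-penalty method and its virtual queues come from Neely, Modiano and Li \cite{NML08}; see also \cite{Neely10}. The method is still the one used for fair coded caching \cite{ASC26}. Our telescoping step is this classical one. Deterministic $O(V)$ queue bounds for threshold rules are also known, for instance from \cite{NeelyUniv}.

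Two analyses are closest to ours. The shortest general one we know is that of Neely \cite[Sec.~II]{Neely14}. It forms the convex set of means attainable in one slot, quotes from \cite{Neely10} that optimizing over its closure solves the stochastic problem, and compares with randomized policies that approach the optimum. Huang and Neely \cite{HN10}, who treat Markovian channels, bound the drift by a dual function. They control that function through a strong duality theorem, under a slackness assumption.

Our function $\Phi^*$ is such a dual function, and Lemma~\ref{lem:compare} is weak duality. The simplification is to apply it directly to the competing policy, slot by slot, using the remark in \cite{Neely14} that every slot of every policy is a valid one-slot decision. No static problem then has to be solved or shown equivalent to the original one. Likewise, the deterministic bounds let us pass from admitted to delivered files by counting.

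\section{System Model and Problem Formulation}

We recall the model of \cite{DGPK}. A server sends files of $F$ bits to $K$ users, who have unlimited supplies of distinct requests. Each user caches a fraction $m<1$ of every file, by the decentralized placement of \cite{MN15}. The letters $\Ic,\Jc$ denote nonempty sets of users. Each user belongs to $n=2^{K-1}$ of them.

\subsection{System Operation and Queueing Structure}

The server keeps a \emph{user queue} of $S_k(t)$ files for each $k$, and a \emph{codeword queue} of $Q_\Ic(t)$ bits for each $\Ic$. In slot $t$, a policy observes the past and the channel state $\bs h(t)$ and takes three decisions, possibly at random.
\begin{enumerate}
\item \textbf{Admission control:} It admits $a_k(t)\in\{0,\dots,\gamma_{k,\max}\}$ files for user $k$.
\item \textbf{Codeword routing:} It makes $\sigma_\Jc(t)\in\{0,\dots,\sigma_{\max}\}$ combinations for each $\Jc$. A combination takes one file from the queue of each $k\in\Jc$, or a dummy file if that queue is empty. It appends a codeword of $b_{\Jc,\Ic}$ bits to queue $\Ic$ for each $\Ic\subseteq\Jc$.\footnote{The scheme of \cite{MN15} gives $b_{\Jc,\Ic}=m^{|\Ic|-1}(1-m)^{|\Jc|-|\Ic|+1}F$, and the formula printed in \cite{DGPK} differs by a constant factor. Theorem~\ref{th:main} holds for any $b_{\Jc,\Ic}\ge0$ that are not all zero.} The file of user $k$ is \emph{delivered} once its codewords with $\Ic\ni k$ have been sent.
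\item \textbf{Scheduling:} It picks rates $\bs\mu(t)$ in the capacity region $\Gamma(\bs h(t))$ and sends up to $T_{\rm slot}\mu_\Ic(t)$ bits of queue $\Ic$, in order of arrival.
\end{enumerate}
To measure everything in files, put
\[
q_\Ic=\frac{Q_\Ic}{F},\quad \beta_{\Jc,\Ic}=\frac{b_{\Jc,\Ic}}{F},\quad \nu_\Ic=\frac{T_{\rm slot}\mu_\Ic}{F},\quad s_k=\sum_{\Jc\ni k}\sigma_\Jc,\quad y_\Ic=\sum_{\Jc\supseteq\Ic}\beta_{\Jc,\Ic}\sigma_\Jc .
\]
All queues start empty\footnote{Any square-integrable initial state independent of the channel may be used instead. The bounds of Lemma~\ref{lem:bounded} then grow by a constant multiple of the total initial backlog, and the rest of the proof is unchanged.} and evolve as
\begin{equation}\label{eq:queues}
S_k(t+1)=[S_k(t)-s_k(t)]^++a_k(t),\qquad q_\Ic(t+1)=[q_\Ic(t)-\nu_\Ic(t)]^++y_\Ic(t).
\end{equation}

\subsection{Model for the Wireless Channel}

The gain vectors $\bs h(t)$ are i.i.d.\ copies of a random vector $\bs h$, and the power budget is $P$. We put $c_k=(T_{\rm slot}/F)\log_2(1+Ph_k)$ and assume only that $\EE c_k^2<\infty$. With the users ordered so that $h_1\ge\dots\ge h_K$, the region $\Gamma(\bs h)$ consists of the vectors $\bs\mu\ge0$ such that
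\[
\sum_{\Ic:\,\max\Ic=k}\mu_\Ic\le\log_2\frac{1+h_k\sum_{j\le k}p_j}{1+h_k\sum_{j<k}p_j},\qquad k=1,\dots,K,
\]
for some powers $p_j\ge0$ with sum at most $P$ \cite{CGKY,DGPK}. Each $\Ic$ occurs in exactly one of these sums, and the $k$-th sum is at most $\log_2(1+Ph_k)$. Hence
\begin{equation}\label{eq:channel}
\sum_\Ic\nu_\Ic^2\le\sum_k c_k^2 .
\end{equation}

\section{The Fair File Delivery Problem}

Let $D_k(T)$ be the number of files delivered to user $k$ in the first $T$ slots. The \emph{slack} of a queue is the $\liminf$ of the time average of its expected offered service minus its expected arrivals. It is measured in files per slot for a user queue and in bits per slot for a codeword queue.

\begin{definition}[Feasible rate]\label{def:feasible}
A vector $\bs r\ge0$ belongs to $\Lambda^{CC}$ if some policy has $\liminf_T\EE D_k(T)/T\ge r_k$ for all $k$, and nonnegative slack at every codeword queue.
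\end{definition}

The slack condition is the convention of \cite{DGPK} that codewords, once generated, must be carried by the channel. It holds whenever $\EE Q_\Ic(T)=o(T)$, and Section~\ref{app:abandon} explains when it can be dropped. Rates achieved almost surely are covered, by Fatou's lemma. As in \cite[Table~I]{DGPK}, the admission caps are part of the model, so $r_k\le\gamma_{k,\max}$.

The goal is to maximize $G(\bs r)=\sum_kg_k(r_k)$ over $\Lambda^{CC}$, where
\[
g_k(x)=w_k\frac{(d+x)^{1-\alpha}}{1-\alpha}\quad(\alpha\ne1),\qquad g_k(x)=w_k\log(1+x/d)\quad(\alpha=1),
\]
with $\alpha\ge0$, $d>0$ and $w_k\in[0,1]$. We use only that $g_k$ is concave and nondecreasing, with $g_k'(0)<\infty$.

Two constants enter the backlog bounds. The first is $\epsilon_0=\sup\{\epsilon:\epsilon\bs1\in\Lambda^{CC}\}$, as in \cite{DGPK}. The second is the usual Slater constant.

\begin{definition}[Margin]\label{def:margin}
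A policy has margin $\epsilon$ if it has slack at least $\epsilon$ at every user and codeword queue and, in the same $\liminf$ sense, admits at least $\epsilon$ files per slot for every user. The supremum of all margins is denoted by $\epsilon_*$.
\end{definition}

\section{The Online Delivery Scheme}

\subsection{Admission Control, Routing and Scheduling}

The scheme $\pi$ of \cite{DGPK} has a parameter $V>0$ and one virtual queue per user,
\begin{equation}\label{eq:U}
U_k(t+1)=[U_k(t)-a_k(t)]^++\gamma_k(t).
\end{equation}
In every slot it chooses
\begin{align}
\gamma_k&\in\operatorname*{argmax}_{0\le x\le\gamma_{k,\max}}\,[Vg_k(x)-U_kx],\label{eq:gamma}\\
a_k&=\gamma_{k,\max}\,\mathbf 1\{U_k\ge S_k\},\label{eq:a}\\
\sigma_\Jc&=\sigma_{\max}\,\mathbf 1\Big\{\sum_{k\in\Jc}S_k>\sum_{\Ic\subseteq\Jc}\beta_{\Jc,\Ic}q_\Ic\Big\},\label{eq:sigma}\\
\bs\mu&\in\operatorname*{argmax}_{\bs\mu'\in\Gamma(\bs h(t))}\sum_\Ic q_\Ic\mu'_\Ic.\label{eq:mu}
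\end{align}

\subsection{Performance Analysis}

The total backlog, weighted as in the proof in \cite{DGPK}, and the constant $B$ of that paper are
\begin{align*}
\hat Q(t)&=\sum_k\big(U_k(t)+S_k(t)\big)+\sum_\Ic\frac{Q_\Ic(t)}{F^2},\\
B&=\sum_k\gamma_{k,\max}^2+\frac K2(n\sigma_{\max})^2+\frac12\sum_\Ic\sum_{\Jc\supseteq\Ic}(\sigma_{\max}\beta_{\Jc,\Ic})^2+\frac n2\sum_k\EE c_k^2 .
\end{align*}
We also put $\Delta=\sum_k\big(g_k(\gamma_{k,\max})-g_k(0)\big)$. In \cite{DGPK} the mean delivery rate of $\pi$ is treated as a limit. We do not assume that it exists, and let $\bs r^\pi$ be any limit point of $\EE\bs D(T)/T$ under $\pi$.

\begin{theorem}\label{th:main}
For every $V>0$, the scheme $\pi$ satisfies
\begin{align}
\sum_kg_k(r_k^\pi)&\ge\sup_{\bs r\in\Lambda^{CC}}\sum_kg_k(r_k)-\frac BV,\label{eq:utility}\\
\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\EE\hat Q(t)&\le\frac{B+V\Delta}{\epsilon_*},\label{eq:backlog}\\
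\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\sum_k\EE\max\{U_k(t),S_k(t)\}&\le\frac{B+V\Delta}{\epsilon_0},\label{eq:layer}
\end{align}
where a zero denominator gives $+\infty$. In all cases, every queue is at most $C(1+V)$ in every slot, for a constant $C$ that depends neither on $V$ nor on the channel.
\end{theorem}

Inequality \eqref{eq:utility} is the first claim of \cite[Theorem~6]{DGPK}. The second claim is printed as \eqref{eq:backlog} with right-hand side
\begin{equation}\label{eq:printed}
\Big(B+V\sum_kg_k(\gamma_{k,\max})\Big)\Big/\epsilon_0 .
\end{equation}
Both of our changes are needed. For $\alpha>1$ the utilities are negative, and so is \eqref{eq:printed} for large $V$. For $\alpha\le1$, using $\Delta$ can only strengthen the bound. As for the denominator, the argument in \cite{DGPK} first obtains a margin there, and its last step replaces the margin by $\epsilon_0$. Example~\ref{ex:one} shows that this step fails.

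The correction is moderate. Let $\epsilon_1$ be the largest mean number of bits per slot that the channel can offer to each codeword queue simultaneously. If $\epsilon_0,\epsilon_1>0$, then
\begin{equation}\label{eq:eps}
1/\epsilon_*\le2/\epsilon_0+1/\epsilon_1 .
\end{equation}
To see this, call the right-hand side $1/\epsilon$, admit files at rate $\epsilon$, and toss one coin. With probability $2\epsilon/\epsilon_0$, route and schedule as a policy of rate (arbitrarily near) $\epsilon_0\bs1$ would. Otherwise route nothing and offer $\epsilon_1$ to every codeword queue. The margin is then arbitrarily near $\epsilon$. Since $\epsilon_0=O(1/F)$ and $\epsilon_1$ does not depend on $F$, the correction is a factor of at most $2+O(1/F)$.

\begin{proof}[Sketch of proof]
Let $\Phi$ be the total backpressure, which the rules \eqref{eq:a}--\eqref{eq:mu} maximize, and let bars denote expected time averages. For every feasible $\bs r$,
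\begin{equation}\label{eq:chain}
\sum_kr_k\overline{U_k}\;\le\;\overline\Phi\;\le\;B+\sum_k\overline{U_k\gamma_k}\;\le\;B+\sum_kr_k\overline{U_k}+V\big(G(\bs r^\pi)-G(\bs r)\big).
\end{equation}
The first inequality holds because $\pi$ could have copied a policy that delivers $\bs r$. The second is a telescoping sum, and the third is the rule \eqref{eq:gamma}. Comparing the two ends gives \eqref{eq:utility}. Taking $\bs r=\bs0$ gives $\overline\Phi\le B+V\Delta$, and $\Phi$ dominates the backlog in expectation. The full proof is in Sections~\ref{app:bounded}--\ref{app:main}.
\end{proof}

\section{A One-User Example}

\begin{example}\label{ex:one}
Take $K=1$, $g_1(x)=d+x$ and $\gamma_{1,\max}=\sigma_{\max}=1$. Write $b=b_{\{1\},\{1\}}$, and let the channel be constant and carry $cb$ bits per slot, where $0<c<1$. Then
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\EE\hat Q(t)\ge\Big(2+\frac1b\Big)\Big(V-\frac B{1-c}\Big).
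\end{equation}
\end{example}

\begin{proof}
We use the notation of the Appendix. Put $p=bQ/F^2$ and $M=\min\{U,S,p\}$. By \eqref{eq:Phi1},
\[
\Phi=(U-S)^++(S-p)^++cp\ge U-(1-c)M .
\]
Since $r^\pi\le c$, inequality \eqref{eq:master} with $x=1$ gives $\overline\Phi\le B+\overline U-(1-c)V$. Hence $\overline M\ge V-B/(1-c)$. Finally, $\hat Q=U+S+p/b\ge(2+1/b)M$.
\end{proof}

Here $\epsilon_0=c$, so \eqref{eq:printed} equals $(B+(1+d)V)/c$. For $c=3/4$, $d\le1/2$ and large $V$, this is smaller than \eqref{eq:lower}. The printed bound is therefore false, and all the more so if $Q$ is counted in files or in bits.

On the other hand, $\Delta=1$ and $\epsilon_1=cb$. By \eqref{eq:eps}, the bound \eqref{eq:backlog} is at most $(2+1/b)(B+V)/c$. Its ratio to \eqref{eq:lower} tends to $1$ as $V\to\infty$ and then $c\to1$. Thus \eqref{eq:backlog} cannot be improved by any constant factor.

\section{Conclusions}

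The tradeoff of adaptive coded caching follows from bounding one quantity, the mean backpressure, from both sides. The threshold rules give stability by induction, and a competing policy can be used as it stands. The comparison step relies on independent slots. For Markovian fading, a multi-slot argument such as that of \cite{HN10} would have to take its place.

\section{Appendix: Proofs}

\subsection{Bounded queues}\label{app:bounded}

\begin{lemma}\label{lem:bounded}
Under $\pi$, every queue, and the number of admitted but undelivered files, is at most $C(1+V)$ in every slot.
\end{lemma}

\begin{proof}
Suppose a queue starts empty, receives at most $A$ per slot, and receives nothing while it is above $\theta\ge0$. By induction it never exceeds $\theta+A$. We apply this three times. Let $\beta$ be the smallest positive $\beta_{\Jc,\Ic}$.
\begin{itemize}
\item If $U_k>Vg_k'(0)$, then $\gamma_k=0$ by \eqref{eq:gamma} and concavity. So $U_k\le Vg_k'(0)+\gamma_{k,\max}$.
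\item If $S_k>U_k$, then $a_k=0$ by \eqref{eq:a}. So $S_k\le Vg_k'(0)+2\gamma_{k,\max}$.
\item If $\beta q_\Ic>\sum_kS_k$, then $y_\Ic=0$ by \eqref{eq:sigma}. So $q_\Ic\le\beta^{-1}\sum_k\big(Vg_k'(0)+2\gamma_{k,\max}\big)+\sigma_{\max}\sum_{\Jc\supseteq\Ic}\beta_{\Jc,\Ic}$.
\end{itemize}
An admitted but undelivered file either waits in a user queue or has an unfinished codeword. Queue $\Ic$ holds at most $1+q_\Ic/\beta$ unfinished codewords, and each involves at most $K$ files.
\end{proof}

\subsection{Comparison with an arbitrary policy}

For a state $\bs z=(\bs U,\bs S,\bs q)\ge0$, define the backpressure of a decision by
\begin{align}
\Phi(\bs z;\bs a,\bs\sigma,\bs\mu)&=\sum_k(U_k-S_k)a_k+\sum_\Jc\Big(\sum_{k\in\Jc}S_k-\sum_{\Ic\subseteq\Jc}\beta_{\Jc,\Ic}q_\Ic\Big)\sigma_\Jc+\sum_\Ic q_\Ic\nu_\Ic\label{eq:Phi1}\\
&=\sum_kU_ka_k+\sum_kS_k(s_k-a_k)+\sum_\Ic q_\Ic(\nu_\Ic-y_\Ic).\label{eq:Phi2}
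\end{align}
Let $\Phi^*(\bs z)$ be the expectation, over $\bs h$, of its maximum over real $a_k\in[0,\gamma_{k,\max}]$, $\sigma_\Jc\in[0,\sigma_{\max}]$ and $\bs\mu\in\Gamma(\bs h)$.

Write $\bs Z(t)$ and $\Phi(t)$ for the state and the backpressure of $\pi$ in slot $t$. By \eqref{eq:Phi1}, the rules \eqref{eq:a}--\eqref{eq:mu} attain the maximum. Since $\bs h(t)$ is independent of $\bs Z(t)$,
\begin{equation}\label{eq:greedy}
\EE\Phi(t)=\EE\Phi^*(\bs Z(t)).
\end{equation}

\begin{lemma}\label{lem:compare}
For every $\bs z\ge0$ and every $\bs r\in\Lambda^{CC}$,
\[
\Phi^*(\bs z)\ge\sum_kr_k\max\{U_k,S_k\},\qquad\Phi^*(\bs z)\ge\epsilon_*\Big(\sum_k(U_k+S_k)+\sum_\Ic\frac{q_\Ic}F\Big).
\]
\end{lemma}

\begin{proof}
Fix $\bs z$ and numbers $a_k\in[0,\gamma_{k,\max}]$. Run any policy, and mark its decisions with primes. In every slot, $(\bs a,\bs\sigma'(t),\bs\mu'(t))$ is a candidate in the maximum for the channel $\bs h(t)$. Its expected backpressure at $\bs z$ is therefore at most $\Phi^*(\bs z)$. Averaging \eqref{eq:Phi2} over $T$ slots gives
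\begin{equation}\label{eq:copy}
\Phi^*(\bs z)\ge\sum_k(U_k-S_k)a_k+\sum_kS_k\,\frac1T\sum_{t<T}\EE s_k'(t)+\sum_\Ic q_\Ic\,\frac1T\sum_{t<T}\EE\big[\nu'_\Ic(t)-y'_\Ic(t)\big].
\end{equation}

Take a policy that delivers $\bs r$. A delivered file has been combined, so the coefficient of $S_k$ in the second sum has $\liminf$ at least $r_k$. The coefficient of $q_\Ic$ has $\liminf$ at least $0$. The choice $a_k=r_k\mathbf 1\{U_k\ge S_k\}$ gives the first claim.

For a policy with margin $\epsilon\ge0$, these two lower limits are at least $2\epsilon$ and $\epsilon/F$. The choice $a_k=\epsilon$ gives the second claim.
\end{proof}

\subsection{The telescoping sum}

Take any sequence of horizons $T\to\infty$. Finitely many processes $X(t)$ of the scheme $\pi$ are averaged below, and their means are bounded by Lemma~\ref{lem:bounded} and \eqref{eq:channel}. We may therefore pass to a subsequence along which $\bs r^\pi=\lim\EE\bs D(T)/T$ and all the averages $\overline X=\lim\frac1T\sum_{t<T}\EE X(t)$ exist. It suffices to prove \eqref{eq:utility}--\eqref{eq:layer} for such limits.

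The total input of a queue is at most its total offered service plus its current length. So Lemma~\ref{lem:bounded} gives
\begin{equation}\label{eq:flow}
\overline{\gamma_k}\le\overline{a_k}=r_k^\pi,\qquad\overline{y_\Ic}\le\overline{\nu_\Ic}.
\end{equation}

\begin{lemma}\label{lem:telescope}
$\overline\Phi\le B+\sum_k\overline{U_k\gamma_k}$.
\end{lemma}

\begin{proof}
For $z,u,v\ge0$,
\[
([z-v]^++u)^2-z^2-2z(u-v)\le\max\{u,v\}^2 .
\]
Indeed, for $z\ge v$ the left side is $(u-v)^2$. For $z<v$ it is $u^2+2z(v-u)-z^2$, which is at most $u^2$ if $v\le u$, and at most $u^2+(v-u)^2\le v^2$ otherwise. Apply this to \eqref{eq:queues} and \eqref{eq:U}, add, and use \eqref{eq:Phi2}:
\[
\|\bs Z(t+1)\|^2-\|\bs Z(t)\|^2\le2\sum_kU_k\gamma_k-2\Phi+2\sum_k\gamma_{k,\max}^2+K(n\sigma_{\max})^2+\sum_\Ic(y_\Ic^2+\nu_\Ic^2).
\]
The left side telescopes, so its average is $0$. This already proves the lemma with some finite constant. To obtain the constant $B$, it remains to check that
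\begin{equation}\label{eq:const}
\sum_\Ic\Big(\overline{y_\Ic^2}+\overline{\nu_\Ic^2}\Big)\le\sum_\Ic\sum_{\Jc\supseteq\Ic}(\sigma_{\max}\beta_{\Jc,\Ic})^2+n\sum_k\EE c_k^2 .
\end{equation}
For $K=1$ this holds term by term. For $K\ge2$, use $y_\Ic\le\sum_{\Jc\supseteq\Ic}\sigma_{\max}\beta_{\Jc,\Ic}$ and \eqref{eq:flow}. Then apply $uv\le u^2+v^2/4$ to each of the at most $n$ terms, together with $(\overline{\nu_\Ic})^2\le\overline{\nu_\Ic^2}$:
\[
\overline{y_\Ic^2}\le\sum_{\Jc\supseteq\Ic}\sigma_{\max}\beta_{\Jc,\Ic}\,\overline{\nu_\Ic}\le\sum_{\Jc\supseteq\Ic}(\sigma_{\max}\beta_{\Jc,\Ic})^2+\frac n4\,\overline{\nu_\Ic^2}.
\]
Since $1+n/4\le n$, inequality \eqref{eq:const} follows from \eqref{eq:channel}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

Fix $x_k\in[0,\gamma_{k,\max}]$. By \eqref{eq:gamma}, $U_k\gamma_k\le U_kx_k+V\big(g_k(\gamma_k)-g_k(x_k)\big)$ in every slot. Jensen's inequality and \eqref{eq:flow} give $\overline{g_k(\gamma_k)}\le g_k(\overline{\gamma_k})\le g_k(r_k^\pi)$. Lemma~\ref{lem:telescope} thus yields
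\begin{equation}\label{eq:master}
\overline\Phi\le B+\sum_kx_k\overline{U_k}+V\big(G(\bs r^\pi)-G(\bs x)\big).
\end{equation}

\textbf{Proof of the backlog bounds:} With $\bs x=\bs0$ we get $\overline\Phi\le B+V\Delta$. By \eqref{eq:greedy} and Lemma~\ref{lem:compare}, $\overline\Phi$ is at least $\epsilon_*\overline{\hat Q}$ and at least $\epsilon_0\sum_k\overline{\max\{U_k,S_k\}}$. This proves \eqref{eq:backlog} and \eqref{eq:layer}. The bound in every slot is Lemma~\ref{lem:bounded}.

\textbf{Proof of the utility bound:} Take $\bs x=\bs r\in\Lambda^{CC}$. By \eqref{eq:greedy} and Lemma~\ref{lem:compare}, $\overline\Phi\ge\sum_kr_k\overline{U_k}$. So \eqref{eq:master} gives $0\le B+V\big(G(\bs r^\pi)-G(\bs r)\big)$, which is \eqref{eq:utility}. \hfill$\square$

\subsection{Other readings of the feasible region}\label{app:abandon}

These remarks are not part of the proof. In \cite{DGPK}, $\Lambda^{CC}$ is identified with the interior of the set of $\bs r$ for which some mean decisions satisfy $s_k\ge r_k$ and $\nu_\Ic\ge y_\Ic$. These are the inequalities used after \eqref{eq:copy}. Hence \eqref{eq:utility} holds against every point of that set within the admission caps, without appeal to the identification.

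One could also let a competitor abandon codewords, by deleting the slack condition from Definition~\ref{def:feasible}. For the codeword sizes of \cite{MN15}, the bound \eqref{eq:utility} survives if $\sigma_{\max}\ge\max_k\gamma_{k,\max}$. Fix $T$, and replace each combination $\Jc$ by the set $\Jc'$ of users whose file in it is delivered by time $T$. Its codewords with $\Ic\cap\Jc'\ne\emptyset$ have all been sent. Readdress them to $\Ic\cap\Jc'$ and discard the others. The rates stay in the capacity region, since fewer users must decode. By the binomial theorem, the codewords now addressed to $\Ic'$ total $b_{\Jc',\Ic'}$ bits. Each nonempty $\Jc'$ occurs at most $\max_kD_k(T)\le T\sigma_{\max}$ times, so these combinations can be spread over $T$ slots within the cap. Inequality \eqref{eq:copy} does not require causality. For the new decisions, its coefficient of $S_k$ in the second sum is $\EE D_k(T)/T$ and its last sum is nonnegative, as required.

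With neither assumption, \eqref{eq:utility} can fail. Take $K=2$, $m=0$, $h_2=0$, $h_1$ large, $w_1>0$, $\sigma_{\max}=1$ and $\gamma_{1,\max}=2$. A policy that uses both $\{1\}$ and $\{1,2\}$ in every slot, and abandons queue $\{2\}$, gives user~1 rate $2$. The queues of $\pi$ are bounded, so it uses $\{1,2\}$ finitely often and $r_1^\pi\le1$.

\begin{thebibliography}{99}

\bibitem{MN14} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{MN15} M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.

\bibitem{DGPK} A.~Destounis, A.~Ghorbel, G.~S. Paschos, and M.~Kobayashi, ``Adaptive coded caching for fair delivery over fading channels,'' arXiv:1802.02895; also in \emph{IEEE Trans. Inf. Theory}. Numbering and statements refer to the arXiv version.

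\bibitem{DKPG} A.~Destounis, M.~Kobayashi, G.~Paschos, and A.~Ghorbel, ``Alpha fair coded caching,'' in \emph{Proc. WiOpt}, 2017, arXiv:1701.07730.

\bibitem{TE92} L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, vol.~37, no.~12, 1992.

\bibitem{NML08} M.~J. Neely, E.~Modiano, and C.-P. Li, ``Fairness and optimal stochastic control for heterogeneous networks,'' \emph{IEEE/ACM Trans. Netw.}, vol.~16, no.~2, 2008.

\bibitem{Neely10} M.~J. Neely, \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{ASC26} K.~Akcay, M.~Salehi, and G.~Caire, ``Fairness scheduling for coded caching in multi-AP wireless local area networks,'' arXiv:2603.28372, 2026.

\bibitem{NeelyUniv} M.~J. Neely, ``Universal scheduling for networks with arbitrary traffic, channels, and mobility,'' arXiv:1001.0960, 2010.

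\bibitem{Neely14} M.~J. Neely, ``A simple convergence time analysis of drift-plus-penalty for stochastic optimization and convex programs,'' arXiv:1412.0791, 2014.

\bibitem{HN10} L.~Huang and M.~J. Neely, ``Max-weight achieves the exact $[O(1/V),O(V)]$ utility-delay tradeoff under Markov dynamics,'' arXiv:1008.0200, 2010.

\bibitem{CGKY} R.~Combes, A.~Ghorbel, M.~Kobayashi, and S.~Yang, ``Utility optimal scheduling for coded caching in general topologies,'' arXiv:1801.02594, 2018.

\end{thebibliography}

\end{document}
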